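\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,parskip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\def\HH{\mathscr{H}}
\def\MM{\mathscr{M}}
\def\DD{\mathscr{D}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\N{\mathbb{N}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Rng}{\operatorname{Rng}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\ov}[1]{\overline{#1}}

\title[Short proofs for range spaces]{Short proofs for range spaces of co-analytic Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toeplitz operators, non-tangential limits, reproducing kernels, backward shift, Muckenhoupt weights}
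\subjclass[2020]{30H10, 46E22, 47B35}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Fricain, Hartmann, and Ross on boundary behavior in, and the orthogonal decomposition of, the range of a co-analytic Toeplitz operator. Their general boundary theorem is obtained without its spectral hypothesis and with norm convergence of the kernels.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the range $\MM(\ov a):=T_{\ov a}H^2$ of a Toeplitz operator on the Hardy space of the unit disk $\D$, where $a\in H^\infty$. Fricain, Hartmann, and Ross \cite{FHR} determined when all functions in this range have non-tangential limits at a given point of the unit circle $\T$, and how $\MM(a):=aH^2$ sits inside it. We give simpler proofs of both results. Numbered references to \cite{FHR} are to the arXiv version of August 2015.

We start with boundary behavior. Ahern and Clark \cite{AC} characterized the points $\zeta\in\T$ at which all functions in a model space, and their first $N$ derivatives, have finite limits. Fricain and Mashreghi \cite{FM1} carried their method over to the de Branges--Rovnyak spaces $\HH(b)$. The main boundary theorem of \cite{FHR}, Theorem 4.5 there, covers every \emph{admissible} space. This means a reproducing kernel Hilbert space of analytic functions on $\D$ on which the backward shift $X$ is a contraction and $X^*$ has no eigenvalue on $\T$. The theorem says that the limits exist exactly when the kernels for the $N$-th derivative are bounded in Stolz domains, and exactly when
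\begin{equation}\label{range}
X^{*N}k_0^{\HH}\in\Rng(\Id-\ov\zeta X^*)^{N+1},
\end{equation}
where $k_0^{\HH}$ is the reproducing kernel at the origin. For $\MM(\ov a)$ the criterion becomes \cite[Corollary 4.11]{FHR}
\begin{equation}\label{integral}
\int_\T\frac{|a(\xi)|^2}{|\xi-\zeta|^{2N+2}}\,dm(\xi)<\infty .
\end{equation}

The proof in \cite{FHR} quotes an extension of a lemma of Ahern and Clark on weak convergence of powers of resolvents, and a further argument from \cite{FMbook} for the lower derivatives. To reach \eqref{integral}, it then reduces to outer $a$ and verifies that $\MM(\ov a)$ is admissible. Other proofs exist for model spaces \cite{HR} and for $\HH(b)$ \cite{LM}, but they depend on the explicit kernels of those spaces.

Our proof (Theorem \ref{main}) keeps the resolvent formula for the kernels, and the resolvent estimate, of the Ahern--Clark method. The simplification comes from noticing that \eqref{range} by itself forces $\Id-\ov\zeta X^*$ to have dense range. The kernels then converge in norm by a direct estimate. This removes the Ahern--Clark lemma from the proof and the eigenvalue hypothesis from the statement. It also settles a question left open in \cite[Remark 4.16(1)]{FHR}, where norm convergence was available only in special cases such as $\MM(\ov a)$ and $\HH(b)$ (for the latter see \cite{FM2,LM}). The criterion \eqref{integral} needs no general theorem at all, and we prove it in a few lines (Theorem \ref{Ma}).

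We then turn to the decomposition. By \cite[Theorem 5.10]{FHR}, $\MM(a)$ is closed in $\MM(\ov a)$ exactly when a certain weight $|\gamma_0|^2$, built from $\Ker T_{\ov a/a}$, satisfies the $(A_2)$ condition. There this is deduced from the theorem of Hartmann, Sarason, and Seip on surjective Toeplitz operators \cite{HSS}, which is set within Hayashi's theory of Toeplitz kernels and rigid functions \cite{Ha90}. We prove it directly (Theorem \ref{decomp}), without either of these results and without de Branges--Rovnyak spaces. Apart from textbook facts we quote two theorems, both for the decomposition only. One defines $\gamma_0$, and the other is the classical theorem on $(A_2)$ weights.

\section{A few reminders}

Let $m$ be normalized Lebesgue measure on $\T$. Inner products and norms of functions, when written without a subscript, are those of $L^2=L^2(m)$. Let $P_+$ and $P_-$ be the orthogonal projections onto $H^2$ and $H^2_-:=\ov{zH^2}$, and let $T_\varphi f=P_+(\varphi f)$. For inner $I$, the model space is $K_I=H^2\cap IH^2_-$. For $\ell\in\N_0$ and $|\lambda|\leqslant1$ put
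$$k_{\lambda,\ell}(z)=\frac{\ell!\,z^\ell}{(1-\ov\lambda z)^{\ell+1}},$$
so that $f^{(\ell)}(\lambda)=\langle f,k_{\lambda,\ell}\rangle$ for $f\in H^2$ and $\lambda\in\D$.

We use three standard facts \cite{Ga}. A function in the Smirnov class with boundary values in $L^p$ belongs to $H^p$. The polynomial multiples of an outer function in $H^2$ are dense in $H^2$. If $\|\psi\|_\infty\leqslant1$ with $\psi\in H^\infty$ and $\psi\not\equiv1$, then $1-\psi$ is outer.

The norm of $\MM(\ov a)$ is the one which makes $T_{\ov a}$ unitary from $(\Ker T_{\ov a})^\perp=\clos(aH^2)$ onto $\MM(\ov a)$. Thus
\begin{equation}\label{ip}
\langle T_{\ov a}g,T_{\ov a}h\rangle_{\ov a}=\langle g,h\rangle,\qquad g\in H^2,\ h\in\clos(aH^2).
\end{equation}

The next two theorems are needed only in Section \ref{sec:dec}. The first supplies the notation in which the decomposition is stated.

\begin{Theorem}[Hayashi \cite{Ha86}, Hitt \cite{Hi}, Sarason \cite{Sa88,Sa94}]\label{HS}
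Let $\varphi$ be unimodular, suppose $K=\Ker T_\varphi\neq\{0\}$, and let $\gamma$ be the function in the unit ball of $K$ which maximizes $\Re\gamma(0)$. Then $\gamma(0)>0$, and there are an inner function $I$ with $I(0)=0$ and $\alpha,\beta_0\in H^\infty$ with $|\alpha|^2+|\beta_0|^2=1$ a.e.\ on $\T$ such that
$$K=\gamma K_I,\qquad \gamma=\frac{\alpha}{1-I\beta_0},\qquad
\frac{1+I\beta_0}{1-I\beta_0}(z)=\int_\T\frac{\xi+z}{\xi-z}\,|\gamma(\xi)|^2dm(\xi).$$
\end{Theorem}

By the Cauchy--Schwarz inequality, $\gamma(0)\gamma$ is the orthogonal projection of $1$ onto $K$. Since $\|\gamma\|=1$, the last formula can be rewritten as
\begin{equation}\label{cauchy}
\int_\T\frac{|\gamma(\xi)|^2}{1-\ov\xi z}\,dm(\xi)=\frac1{1-I(z)\beta_0(z)},\qquad z\in\D.
\end{equation}
We set $\gamma_0:=\alpha/(1-\beta_0)$.

A function $w>0$ is an \emph{$(A_2)$ weight} if the product of the averages of $w$ and $1/w$ over an arc is bounded independently of the arc. This condition is symmetric in $w$ and $1/w$, and it makes both integrable.

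\begin{Theorem}[Hunt, Muckenhoupt, Wheeden \cite{HMW}]\label{HMW}
Let $w\in L^1$ be positive a.e. Then $P_+$ is bounded on the trigonometric polynomials in the norm of $L^2(w\,dm)$ if and only if $w$ is an $(A_2)$ weight.
\end{Theorem}

\section{Boundary behavior}

Let $\HH$ be a reproducing kernel Hilbert space of analytic functions on $\D$, and suppose that the backward shift
$$(Xf)(z)=\frac{f(z)-f(0)}{z}$$
is a contraction of $\HH$ into itself. Write $k^{\HH}_{\lambda,N}$ for the vector representing $f\mapsto f^{(N)}(\lambda)$, and $k_0^{\HH}=k^{\HH}_{0,0}$. For $\zeta\in\T$ and $\kappa>1$, the Stolz domain
$$\Gamma_\kappa(\zeta)=\{z\in\D:|z-\zeta|+\kappa|z|<\kappa\}$$
is convex, and its closure meets $\T$ only at $\zeta$. A non-tangential limit at $\zeta$ is a limit within every such domain.

\begin{Theorem}\label{main}
For $\HH$ as above, $\zeta\in\T$, and $N\in\N_0$, the following are equivalent:
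\begin{enumerate}[(i)]
\item Each $f\in\HH$ and its first $N$ derivatives have finite non-tangential limits at $\zeta$.
\item $\sup\{\|k^{\HH}_{\lambda,N}\|_{\HH}:\lambda\in\Gamma_\kappa(\zeta)\}<\infty$ for each $\kappa>1$.
\item $X^{*N}k_0^{\HH}\in\Rng(\Id-\ov\zeta X^*)^{N+1}$.
\end{enumerate}
In this case $k^{\HH}_{\lambda,N}$ converges in norm, as $\lambda\to\zeta$ non-tangentially, to a vector $k^{\HH}_{\zeta,N}$ which represents $f\mapsto f^{(N)}(\zeta)$ and satisfies
$$(\Id-\ov\zeta X^*)^{N+1}k^{\HH}_{\zeta,N}=N!\,X^{*N}k_0^{\HH}.$$
\end{Theorem}

\begin{proof}
Put $D_\lambda=\Id-\ov\lambda X^*$ and $y=N!\,X^{*N}k_0^{\HH}$. The $n$-th Taylor coefficient of $f$ is $(X^nf)(0)=\langle f,X^{*n}k_0^{\HH}\rangle_{\HH}$. Hence $f(\lambda)=\langle f,D_\lambda^{-1}k_0^{\HH}\rangle_{\HH}$, and $N$ differentiations give
\begin{equation}\label{kernel}
D_\lambda^{N+1}k^{\HH}_{\lambda,N}=y,\qquad\lambda\in\D.
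\end{equation}

$(i)\Rightarrow(ii)$: This is the uniform boundedness principle.

$(ii)\Rightarrow(iii)$: Choose $\lambda_n\to\zeta$ so that $k^{\HH}_{\lambda_n,N}$ has a weak limit $u$. Since $D_{\lambda_n}\to D_\zeta$ in norm, \eqref{kernel} gives $D_\zeta^{N+1}u=y$.

$(iii)\Rightarrow(i)$: Let $D_\zeta^{N+1}u=y$. Then \emph{$D_\zeta$ has dense range}. Indeed, if $f\perp\Rng D_\zeta$, then $f=\zeta Xf$, so all Taylor coefficients of $f$ have the same modulus. But $f^{(N)}(0)=\langle f,y\rangle_{\HH}=0$, so $f=0$.

For $\lambda\in\Gamma_\kappa(\zeta)$ put
$$W_\lambda:=D_\lambda^{-1}D_\zeta=\Id+(\ov\lambda-\ov\zeta)X^*D_\lambda^{-1}.$$
Since $\|D_\lambda^{-1}\|\leqslant(1-|\lambda|)^{-1}$, we have $\|W_\lambda\|\leqslant1+\kappa$. Also
$$(W_\lambda-\Id)D_\zeta=(\ov\lambda-\ov\zeta)X^*W_\lambda\to0\qquad\text{as }\lambda\to\zeta\text{ in }\Gamma_\kappa(\zeta).$$
So $W_\lambda\to\Id$ pointwise on a dense set, and therefore everywhere. By \eqref{kernel}, $k^{\HH}_{\lambda,N}=W_\lambda^{N+1}u$, whence
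$$\|k^{\HH}_{\lambda,N}-u\|_{\HH}\leqslant\sum_{j=0}^N(1+\kappa)^j\,\|W_\lambda u-u\|_{\HH}\to0.$$
Thus $f^{(N)}(\lambda)\to\langle f,u\rangle_{\HH}$ for every $f\in\HH$, and the final assertion holds with $k^{\HH}_{\zeta,N}=u$.

Lastly, $f^{(N)}$ is bounded on the convex set $\Gamma_\kappa(\zeta)$. Hence $f^{(N-1)},\dots,f$ are in turn Lipschitz there, and so they have limits at $\zeta$.
\end{proof}

\begin{Remark}
Formula \eqref{kernel} appears in \cite{FM1,FHR}, and the use of $W_\lambda$ goes back to \cite{AC}. The passage from a dense range to $W_\lambda\to\Id$ is the usual proof of the mean ergodic theorem for Abel means. Integrating to control the lower derivatives is also a familiar device; compare \cite{LM}.
\end{Remark}

\begin{Remark}
Theorem \ref{main} applies to every admissible space, in particular to $\HH(b)$ and to the harmonically weighted Dirichlet spaces treated in \cite{FHR}, with no point spectrum to compute. It also applies to the orthogonal sum $H^2\oplus\C(1-z)^{-1}$, which is not admissible.
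\end{Remark}

\subsection*{The spaces $\MM(\ov a)$}
Here even Theorem \ref{main} can be bypassed. Uniform boundedness, Fatou's lemma, and dominated convergence, which are also used in \cite{FHR}, already give the whole result. We write $k^{\ov a}_{\lambda,\ell}$ for the kernels of $\MM(\ov a)$.

\begin{Theorem}\label{Ma}
Let $a\in H^\infty$, $\zeta\in\T$, and $N\in\N_0$. Each $f\in\MM(\ov a)$ and its first $N$ derivatives have finite non-tangential limits at $\zeta$ if and only if \eqref{integral} holds. In this case, for $0\leqslant\ell\leqslant N$, the kernels $k^{\ov a}_{\lambda,\ell}$ converge in norm to $k^{\ov a}_{\zeta,\ell}=T_{\ov a}(ak_{\zeta,\ell})$ as $\lambda\to\zeta$ non-tangentially.
\end{Theorem}

\begin{proof}
For $g\in H^2$ and $\lambda\in\D$ we have
\begin{equation}\label{dual}
(T_{\ov a}g)^{(\ell)}(\lambda)=\langle g,ak_{\lambda,\ell}\rangle,
\qquad |k_{\lambda,\ell}(\xi)|=\frac{\ell!}{|\xi-\lambda|^{\ell+1}}\quad(\xi\in\T).
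\end{equation}
If the limits exist, then $\sup_{0\leqslant r<1}\|ak_{r\zeta,N}\|<\infty$ by uniform boundedness, and Fatou's lemma gives \eqref{integral}.

Conversely, \eqref{integral} puts $ak_{\zeta,\ell}$ in $L^2$ for each $\ell\leqslant N$. For $\lambda\in\Gamma_\kappa(\zeta)$ and $\xi\in\T$,
$$|\xi-\zeta|\leqslant|\xi-\lambda|+\kappa(1-|\lambda|)\leqslant(1+\kappa)|\xi-\lambda|.$$
By dominated convergence, $ak_{\lambda,\ell}\to ak_{\zeta,\ell}$ in $L^2$, and so the limits exist by \eqref{dual}. This convergence takes place in $\clos(aH^2)$, where $T_{\ov a}$ is isometric, and $k^{\ov a}_{\lambda,\ell}=T_{\ov a}(ak_{\lambda,\ell})$ by \eqref{ip} and \eqref{dual}. The last assertion follows.
\end{proof}

\section{The orthogonal decomposition}\label{sec:dec}

In this section $a\in H^\infty$ is outer. Then $T_{\ov a}$ is unitary from $H^2$ onto $\MM(\ov a)$, and
\begin{equation}\label{factor}
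T_{\ov a}T_{a/\ov a}=T_a .
\end{equation}
As observed in \cite{FHR}, $T_{\ov a}$ therefore carries $\Rng T_{a/\ov a}$ onto $\MM(a)$, and $K:=\Ker T_{\ov a/a}$ onto the orthogonal complement of $\MM(a)$. If $K=\{0\}$, then $\MM(a)$ is dense and there is nothing to decompose. Otherwise Theorem \ref{HS} provides $\gamma$, $I$, $\alpha$, $\beta_0$, and $\gamma_0$.

\begin{Example}
If $a=1+I$, with $I$ inner and $I(0)=0$, then $a/\ov a=I$ and $\gamma=\gamma_0=1$. Here $\|T_{a/\ov a}f\|=\|f\|$, whichever $I$ we take. The main point of the proof below is that $I$ can always be removed from $\|T_{a/\ov a}f\|$.
\end{Example}

\begin{Theorem}\label{decomp}
Let $a\in H^\infty$ be outer with $\Ker T_{\ov a/a}\neq\{0\}$. Then $\MM(a)$ is closed in $\MM(\ov a)$ if and only if $|\gamma_0|^2$ is an $(A_2)$ weight. In this case
$$\MM(\ov a)=\MM(a)\oplus_{\ov a}T_{\ov a}(\gamma K_I).$$
\end{Theorem}

\begin{proof}
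By the discussion above, only the equivalence needs proof. By \eqref{factor}, $T_{a/\ov a}$ is injective, so $\MM(a)$ is closed exactly when $T_{a/\ov a}$ is bounded below.

\emph{Step 1: the symbol.} Recall that $f\in H^2$ lies in $K$ exactly when $\ov af/a\in H^2_-$. So if $\theta$ is the inner factor of $\gamma$, then $\ov\theta\gamma\in K=\gamma K_I$, and $\theta$ is constant. Thus $\gamma$ is outer, and so are $\alpha$ and $h:=1/\gamma_0$.

Since $\gamma I\ov z\in K$, the function $(a/\ov a)\ov{\gamma I}$ belongs to $H^2$. It has modulus $|\gamma|$, so it equals $J\gamma$ with $J$ inner. Then $(\ov a/a)\gamma JI\ov z=\ov{z\gamma}\in H^2_-$, so $JI\ov z\in K_I$. This gives $J\ov z\in H^2_-$, so $J$ is constant. We may therefore replace $a/\ov a$ by
$$v:=I\gamma/\ov\gamma .$$

\emph{Step 2: removing $I$.} Almost everywhere on $\T$ we have $I-\ov{\beta_0}=I|\alpha|^2-\ov{\beta_0}(1-I\beta_0)$, and so
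\begin{equation}\label{AAK}
v=\frac{\alpha}{\ov\alpha}\cdot\frac{I-\ov{\beta_0}}{1-I\beta_0}=I\alpha\gamma-\frac{\alpha\ov{\beta_0}}{\ov\alpha}.
\end{equation}
The same computation with $1$ in place of $I$ gives
$$v_0:=\gamma_0/\ov{\gamma_0}=\alpha\gamma_0-\alpha\ov{\beta_0}/\ov\alpha.$$
Thus $v-v_0=\alpha(I\gamma-\gamma_0)$ is in the Smirnov class and is bounded on $\T$, so it is in $H^\infty$. Consequently $P_-(vf)=P_-(v_0f)$ for $f\in H^2$. As $|v|=|v_0|=1$, Pythagoras' theorem gives
\begin{equation}\label{same}
\|T_vf\|=\|T_{v_0}f\|,\qquad f\in H^2.
\end{equation}

\emph{Step 3: either condition implies $h\in H^2$.} If $|\gamma_0|^2$ is an $(A_2)$ weight, then the outer function $h$ is in $L^2$, hence in $H^2$.

Suppose instead that $T_v$ is bounded below. Then $\Rng T_v=K^\perp$, which contains $1-\gamma(0)\gamma$. So there are $f,g\in H^2$ with $\gamma(0)\gamma+vf=\ov g$. Multiplying by $\ov\gamma$ and conjugating, we get
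$$\gamma(0)|\gamma|^2=\gamma g-\ov{I\gamma f}.$$
Both $\gamma g$ and $I\gamma f$ are in $H^1$, and the second vanishes at $0$. Taking Cauchy integrals and using \eqref{cauchy} gives $\gamma(0)/(1-I\beta_0)=\gamma g$, that is, $\gamma(0)=\alpha g$. Hence $h=(1-\beta_0)g/\gamma(0)\in H^2$.

\emph{Step 4: the weight.} We may now assume that $h\in H^2$. Put $w=|h|^2=|\gamma_0|^{-2}$. Let $p$ range over the analytic polynomials and $q$ over the trigonometric polynomials in $H^2_-$. Since $h$ is outer, the functions $hp$ are dense in $H^2$ and the functions $\ov hq$ are dense in $H^2_-$. Now $\|hp\|=\|p\|_{L^2(w\,dm)}$, while \eqref{same} and $v_0h=\ov h$ give
$$\|T_v(hp)\|=\dist(\ov hp,H^2_-)=\inf_q\|p+q\|_{L^2(w\,dm)}.$$
So $T_v$ is bounded below by $\delta>0$ if and only if
$$\delta\|p\|_{L^2(w\,dm)}\leqslant\|p+q\|_{L^2(w\,dm)}\qquad\text{for all }p,q.$$
By Theorem \ref{HMW}, such a $\delta$ exists exactly when $w$, or equivalently $|\gamma_0|^2$, is an $(A_2)$ weight.
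\end{proof}

\begin{Remark}
The conclusion of Step 1 is known \cite{Sa94}, and the argument is close to one in \cite{NSSW}. Identity \eqref{AAK} is the algebra behind the Adamyan--Arov--Krein parametrization of the symbols of a Hankel operator \cite{AAK}; see also \cite[Chapter IV]{Ga}. Recovering $1/\alpha$ from a linear equation, as in Step 3, is an idea from the same theory. Step 4 is the computation of Helson and Szeg\H o \cite{HSz}. Together, the four steps reprove the criterion of \cite{HSS} for the symbol $\ov a/a$. Our comparison with that paper rests on the accounts of it in \cite{FHR,NSSW}, and we claim no priority for the individual steps.
\end{Remark}

\begin{Remark}
The link between the two halves of the paper \cite[Proposition 5.15]{FHR} is also immediate. If \eqref{integral} holds and $\ell\leqslant N$, then $a/(z-\zeta)^{\ell+1}\in H^2$, and on $\T$
$$\frac{\ov a}{a}\,ak_{\zeta,\ell}=\ell!\,\ov z\,\ov{\left(\frac{a}{(z-\zeta)^{\ell+1}}\right)}\in H^2_- .$$
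Thus $ak_{\zeta,\ell}\in K$, and Theorem \ref{Ma} gives $k^{\ov a}_{\zeta,\ell}\in T_{\ov a}(\gamma K_I)$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AAK} V. M. Adamyan, D. Z. Arov, and M. G. Krein, \emph{Infinite Hankel matrices and generalized Carath\'eodory--Fej\'er and I. Schur problems}, Funktsional. Anal. i Prilozhen. \textbf{2} (1968), no. 4, 1--17.

\bibitem{AC} P. R. Ahern and D. N. Clark, \emph{Radial limits and invariant subspaces}, Amer. J. Math. \textbf{92} (1970), 332--342.

\bibitem{FHR} E. Fricain, A. Hartmann, and W. T. Ross, \emph{Range spaces of co-analytic Toeplitz operators}, arXiv:1508.03001; Canad. J. Math. \textbf{70} (2018).

\bibitem{FM1} E. Fricain and J. Mashreghi, \emph{Boundary behavior of functions in the de Branges--Rovnyak spaces}, Complex Anal. Oper. Theory \textbf{2} (2008), 87--97.

\bibitem{FM2} E. Fricain and J. Mashreghi, \emph{Integral representation of the $n$-th derivative in de Branges--Rovnyak spaces and the norm convergence of its reproducing kernel}, Ann. Inst. Fourier \textbf{58} (2008), 2113--2135.

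\bibitem{FMbook} E. Fricain and J. Mashreghi, \emph{The theory of $\HH(b)$ spaces}, Vols. 1 and 2, Cambridge University Press, 2016.

\bibitem{Ga} J. B. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.

\bibitem{HR} A. Hartmann and W. T. Ross, \emph{Truncated Toeplitz operators and boundary values in nearly invariant subspaces}, arXiv:1101.3771.

\bibitem{HSS} A. Hartmann, D. Sarason, and K. Seip, \emph{Surjective Toeplitz operators}, Acta Sci. Math. (Szeged) \textbf{70} (2004), 609--621.

\bibitem{Ha86} E. Hayashi, \emph{The kernel of a Toeplitz operator}, Integral Equations Operator Theory \textbf{9} (1986), 588--591.

\bibitem{Ha90} E. Hayashi, \emph{Classification of nearly invariant subspaces of the backward shift}, Proc. Amer. Math. Soc. \textbf{110} (1990), 441--448.

\bibitem{HSz} H. Helson and G. Szeg\H o, \emph{A problem in prediction theory}, Ann. Mat. Pura Appl. (4) \textbf{51} (1960), 107--138.

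\bibitem{Hi} D. Hitt, \emph{Invariant subspaces of $H^2$ of an annulus}, Pacific J. Math. \textbf{134} (1988), 101--120.

\bibitem{HMW} R. Hunt, B. Muckenhoupt, and R. Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. \textbf{176} (1973), 227--251.

\bibitem{LM} S. Luo and B. Malman, \emph{Tangential boundary behavior in Hilbert spaces of analytic functions}, arXiv:2601.02194.

\bibitem{NSSW} M. T. Nowak, P. Sobolewski, A. So\l tysiak, and M. Wo\l oszkiewicz-Cyll, \emph{On kernels of Toeplitz operators}, arXiv:2002.12672.

\bibitem{Sa88} D. Sarason, \emph{Nearly invariant subspaces of the backward shift}, Oper. Theory Adv. Appl. \textbf{35} (1988), 481--493.

\bibitem{Sa94} D. Sarason, \emph{Kernels of Toeplitz operators}, Oper. Theory Adv. Appl. \textbf{71} (1994), 153--164.

\end{thebibliography}

\end{document}
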